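# Pure triplet dimers and a tunable super Efimov effect of 2D fermions with *s*-wave attraction, spin-orbit coupling and Zeeman splitting

Claude

*Autonomous unpublished manuscript*

## Abstract

We study two and three spin-1/2 fermions in two dimensions with zero-range *s*-wave attraction, Zeeman splitting, and in-plane spin-orbit coupling of arbitrary anisotropy. When the spin splitting exceeds the spin-orbit energy, the dimer becomes a pure, fully polarized triplet at every point of its dissociation boundary, whatever the interaction strength and center-of-mass momentum. The remaining weight vanishes as an inverse logarithm of the binding energy. For three fermions at the zero-momentum boundary, we prove that the number of trimers below the energy $z<0$ is $\frac{2\sqrt2\,\eta}{3\pi}\ln\ln(1/|z|)+O(1)$. Here $\eta\in[0,1]$ is an explicit measure of the orbital anisotropy of the triplet dimer. Thus *s*-wave attraction produces a super Efimov effect with a continuously tunable exponent. The exponent is largest for Raman-type coupling and vanishes for Rashba coupling, where only finitely many trimers exist.

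## 1 Introduction

Laser-induced spin-orbit coupling [1] lets cold atoms with *s*-wave interactions behave as if they interacted in a higher partial wave. This mechanism underlies proposals for topological superfluids [2], and its effect on atomic collisions has been observed [3]. Few-particle bound states show it without any many-body approximation.

Dimers of spin-orbit-coupled fermions in two dimensions (2D) were analyzed in Refs. [4–6]. Ebling, Zülicke and Brand [7] treated Zeeman splitting and center-of-mass (COM) momentum together. They obtained the critical boundary for dimers at rest with isotropic coupling, and found numerically that the triplet component dominates near the boundary. They identified weak attraction as the regime of purest triplet character. Spin-orbit coupling is also known to favor trimers in mixtures of two fermions and a third particle [8,9].

Spinless 2D fermions at an isotropic *p*-wave resonance form a doubly exponential tower of trimers. This super Efimov effect was found by Nishida, Moroz and Son [10] (see also Ref. [11]). Gridnev [12] proved that the number of levels below $z$ is asymptotic to $\frac{8}{3\pi}\ln\ln(1/|z|)$; see also Tamura [13]. These results use Galilean invariance and two degenerate resonant channels. Mass imbalance changes the exponent [14], and engineered densities of states lead to further scaling laws [15].

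In this paper, we first sharpen the triplet dominance of Ref. [7] to exact triplet purity along its entire critical line, and extend it to arbitrary anisotropy and to moving dimers. We then determine what this implies for three particles. The induced resonance has only one channel, Galilean invariance is broken, and the upper spin band participates, so Refs. [10–13] do not apply. We nevertheless obtain the number of trimers in the full two-band model with a bounded remainder. To our knowledge, neither a super Efimov effect in this system nor its dependence on the anisotropy has been reported before.

Section 2 sets up the formalism. Section 3 treats dimers and Section 4 trimers. Sections 5 and 6 discuss detection and conclude, and the appendices contain the estimates. All results are analytical.

## 2 General formalism for the two- and three-particle problems

We set $\hbar=m=1$. Energies inside logarithms are measured in any fixed unit, which affects only remainder terms. The letter $c$ denotes positive constants that may change from line to line.

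### 2.1 Case of noninteracting particles

By rotations and reflections, any in-plane spin-orbit coupling linear in momentum can be brought to the form

$$
H_1(\mathbf k)=\frac{k^2}{2}+h+\lambda_xk_x\sigma_x+\lambda_yk_y\sigma_y+h\sigma_z, \tag{1}
$$

with $\lambda_x\ge\lambda_y\ge0$, $\lambda_x>0$ and $h\ge0$. The constant $h$ is added for convenience. The 2D-type couplings of Ref. [7], including Rashba coupling, have $\lambda_y=\lambda_x$. The 1D (Raman) type has $\lambda_y=0$.

Let $\beta(\mathbf k)=\lambda_xk_x+i\lambda_yk_y$ and $Z=\sqrt{h^2+|\beta|^2}$. The bands and eigenspinors are

$$
\epsilon_\pm=\frac{k^2}{2}+h\pm Z,\qquad
u_+=\frac{(Z+h,\ \beta)^T}{\sqrt{2Z(Z+h)}},\qquad
u_-=\frac{(-\bar\beta,\ Z+h)^T}{\sqrt{2Z(Z+h)}}. \tag{2}
$$

For $h>\lambda_x^2$ we have $\epsilon_+\ge 2h+k^2/2$ and $\epsilon_-\ge(1-\lambda_x^2/h)k^2/2$. The lower band then has a single minimum $\epsilon_-(\mathbf 0)=0$, with band masses $m_j=h/(h-\lambda_j^2)$.

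The singlet overlaps $f_{\alpha\alpha'}(\mathbf k,\mathbf k')=\langle u_\alpha(\mathbf k)\otimes u_{\alpha'}(\mathbf k')|0\,0\rangle$ are smooth for $h>0$ and have bounded derivatives. They satisfy

$$
f_{\alpha\alpha'}(\mathbf k,\mathbf k')=-f_{\alpha'\alpha}(\mathbf k',\mathbf k),\qquad
f_{--}(\mathbf k,\mathbf k')=-\frac{\beta(\mathbf k-\mathbf k')}{2\sqrt2\,h}+O\big((k+k')^3\big). \tag{3}
$$

### 2.2 Two particles with *s*-wave attraction

At COM momentum $\mathbf P$ and relative momentum $\mathbf p$, the free Hamiltonian is

$$
H_{\mathbf P}=p^2+\frac{P^2}{4}+2h+\mathbf b\cdot(\boldsymbol\sigma_1-\boldsymbol\sigma_2)+\mathbf B\cdot(\boldsymbol\sigma_1+\boldsymbol\sigma_2), \tag{4}
$$

where $\mathbf b=(\lambda_xp_x,\lambda_yp_y,0)$ and $\mathbf B=(\lambda_xP_x/2,\lambda_yP_y/2,h)$.

We quantize the total spin along $\mathbf B$ and split $\mathbf b$ into components parallel and perpendicular to it. The $\mathbf b$ term only connects the singlet to the triplets. Its squared matrix elements are $4b_\parallel^2$ for $M=0$ and $2b_\perp^2$ for $M=\pm1$.

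The unnormalized dimer wave function is $\psi=(H_{\mathbf P}-E)^{-1}|0\,0\rangle$ [5,7]. With $s=p^2+P^2/4+2h-E$, eliminating the triplet amplitudes gives

$$
\begin{gathered}
\psi_{00}=\frac1\Delta,\qquad |\psi_{10}|^2=\frac{4b_\parallel^2}{s^2\Delta^2},\qquad |\psi_{1,\pm1}|^2=\frac{2b_\perp^2}{(s\pm2B)^2\Delta^2},\\
\Delta(\mathbf p;\mathbf P,E)=s-\frac{4b_\parallel^2}{s}-\frac{4b_\perp^2\,s}{s^2-4B^2}.
\end{gathered} \tag{5}
$$

The fractional weight $N_{SM}$ is $\int d^2p\,|\psi_{SM}|^2$ divided by $\|\psi\|^2$.

We measure the attraction by the binding energy $\epsilon_s=4e^{-2\gamma}/a_{2D}^2$ of the singlet dimer without spin-orbit coupling. Here $a_{2D}$ is the scattering length and $\gamma$ is Euler's constant. The Bethe-Peierls condition, Eq. (46) of Ref. [7], is equivalent to $d(\mathbf P,E)=0$, where

$$
d(\mathbf P,E)=\int d^2p\left[\frac{1}{p^2+\epsilon_s}-\frac1\Delta\right],\qquad \frac{\partial d}{\partial E}=-\|\psi\|^2. \tag{6}
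$$

### 2.3 Three particles with *s*-wave attraction

Take $h>\lambda_x^2$ and total momentum zero, and let $H_0$ be the free three-particle Hamiltonian. For a spinor function $\xi$, let $\Psi_3=|0\,0\rangle_{12}\otimes\xi(\mathbf k_3)$, and define $\Psi_1,\Psi_2$ by cyclic permutation. For $z<0$, the state

$$
\mathcal G_z\xi=\frac{1}{\sqrt3}(H_0-z)^{-1}(\Psi_1+\Psi_2+\Psi_3) \tag{7}
$$

is antisymmetric and has the contact singularity in every pair.

Following the standard construction of zero-range Hamiltonians [16,17], we write states as $\phi+\mathcal G_z\xi$, with $\phi$ of finite kinetic energy. The Hamiltonian $H$ is defined by

$$
\langle H-z\rangle_{\phi+\mathcal G_z\xi}=\langle\phi|H_0-z|\phi\rangle+\Phi_z[\xi]. \tag{8}
$$

In the band basis, the Skorniakov–Ter-Martirosian form $\Phi_z$ is

$$
\Phi_z[\xi]=\sum_\alpha\int d^2q\,D_\alpha|\xi_\alpha|^2+\sum_{\alpha\alpha'}\iint d^2q\,d^2q'\,\overline{\xi_\alpha(\mathbf q)}\,K_{\alpha\alpha'}(\mathbf q,\mathbf q')\,\xi_{\alpha'}(\mathbf q'), \tag{9}
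$$

where, with $\mathbf k=-\mathbf q-\mathbf q'$,

$$
D_\alpha(\mathbf q)=d\big(-\mathbf q,\,z-\epsilon_\alpha(\mathbf q)\big),\qquad
K_{\alpha\alpha'}=2\sum_{\alpha''}\frac{f_{\alpha\alpha''}(\mathbf q,\mathbf k)\,\overline{f_{\alpha'\alpha''}(\mathbf q',\mathbf k)}}{\epsilon_\alpha(\mathbf q)+\epsilon_{\alpha'}(\mathbf q')+\epsilon_{\alpha''}(\mathbf k)-z}. \tag{10}
$$

Appendix B derives Eq. (10) and checks that Eq. (8) defines a self-adjoint operator.

Let $n_-$ denote the largest dimension of a subspace on which a form is negative definite. The first term of Eq. (8) is positive and $\phi,\xi$ are independent. The number of states below $z$ is therefore

$$
\mathcal N(z)=n_-(\Phi_z).
$$

## 3 Dimer properties near dissociation

### 3.1 Triplet character at the critical boundary

Assume $B>\lambda_x^2$, and write $E=P^2/4+2h-2B-\epsilon_b$, so that $s=p^2+2B+\epsilon_b$. For $\epsilon_b\ge0$ we have $4b^2/(s^2-4B^2)\le4\lambda_x^2/(p^2+4B)$. Hence

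$$
\Big(1-\frac{\lambda_x^2}{B}\Big)s\le\Delta\le s,\qquad 0\le\frac1\Delta-\frac1s\le\frac{c}{(p^2+2B)^2}. \tag{11}
$$

It follows that $H_{\mathbf P}-E$ is positive for $\epsilon_b>0$. Since it has a zero eigenvalue at $\mathbf p=\mathbf 0$, $\epsilon_b=0$, the quantity $\epsilon_b$ is the binding energy.

By Eqs. (6) and (11), $d$ increases strictly with $\epsilon_b$ from a finite value to $+\infty$. We write its value at $\epsilon_b=0$ as $\pi\ln[\epsilon_c(\mathbf P)/\epsilon_s]$. A dimer then exists exactly when $\epsilon_s>\epsilon_c(\mathbf P)$, and it is unique.

Let $\mu_1,\mu_2$ be the eigenvalues of the quadratic form $\mathbf p\mapsto b_\perp^2$. They are not both zero, provided $h>0$ or $\lambda_y>0$, which we assume.

**Result 1.** *Let $B>\lambda_x^2$. As $\epsilon_s$ decreases to $\epsilon_c(\mathbf P)$, the dimer becomes a pure triplet polarized opposite to $\mathbf B$:*

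$$
1-N_{1,-1}\simeq\frac{A_{\mathbf P}}{C_{\mathbf P}\ln(1/\epsilon_b)},\qquad
\epsilon_b\ln\frac{1}{\epsilon_b}\simeq\frac{\pi}{C_{\mathbf P}}\ln\frac{\epsilon_s}{\epsilon_c(\mathbf P)}. \tag{12}
$$

*Here $\simeq$ means that the ratio tends to one, and*

$$
C_{\mathbf P}=\frac\pi4\,\frac{\frac{\mu_1}{B-\mu_1}+\frac{\mu_2}{B-\mu_2}}{\sqrt{(B-\mu_1)(B-\mu_2)}},\qquad
A_{\mathbf P}=\int\frac{d^2p}{\Delta^2}\left[1+\frac{4b_\parallel^2}{s^2}+\frac{2b_\perp^2}{(s+2B)^2}\right]_{\epsilon_b=0}. \tag{13}
$$

By Eq. (11) and dominated convergence, the squared norms of $\psi_{00}$, $\psi_{10}$ and $\psi_{11}$ add up to the finite limit $A_{\mathbf P}$. Appendix A shows that $\|\psi_{1,-1}\|^2=C_{\mathbf P}\ln(1/\epsilon_b)+O(1)$. This proves the first relation in Eq. (12). Integrating $\partial d/\partial\epsilon_b=\|\psi\|^2$ proves the second.

The logarithm is the familiar signature of a 2D *p*-wave threshold resonance [11,18]. Weak attraction is thus not needed for triplet purity, but the approach to it is slow. For example, Rashba coupling with $\mathbf P=\mathbf 0$ and $h=2\lambda_x^2$ gives $\psi_{00}=(p^2+4h)/(p^2+2h)^2$ at threshold. Then $\|\psi_{00}\|^2=7\pi/(6h)$ and $C_{\mathbf 0}=\pi/h$, so $N_{00}\simeq7/[6\ln(1/\epsilon_b)]$.

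For $h=0$, the field $\mathbf B$ lies in the plane. Along $z$, the limiting state has the weights $(\tfrac14,\tfrac12,\tfrac14)$. The $M=0$ dominance found for moving dimers in Ref. [7] therefore reflects complete in-plane polarization.

### 3.2 Case of zero center-of-mass momentum

From here on we assume $h>\lambda_x^2$. For $\mathbf P=\mathbf 0$, $E=0$ and $x=p^2$, the angular average of $1/\Delta$ is $(x+4h)/[(x+2h)S(x)]$, where

$$
S(x)=\sqrt{(x+4h-4\lambda_x^2)(x+4h-4\lambda_y^2)}.
$$

Writing this average as $1/S+2h/[(x+2h)S]$ and integrating gives

$$
\epsilon_c(\mathbf 0)=\Big(\sqrt{h-\lambda_x^2}+\sqrt{h-\lambda_y^2}\Big)^2\exp\left[-2h\int_0^\infty\frac{dx}{(x+2h)S(x)}\right]. \tag{14}
$$

For $\lambda_y=\lambda_x$ this reproduces the critical line of Ref. [7].

At $\mathbf P=\mathbf 0$, $\Delta$ decreases when $\lambda_y$ grows. At equal $\lambda_x$, the 2D-type coupling therefore binds more strongly than the 1D type. This is opposite to the ordering reported from numerical calculations in Ref. [7].

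### 3.3 Effect of finite center-of-mass momentum

Without Galilean invariance, a moving dimer could bind before the one at rest. We now exclude this. Let $E\le0$, $t=P^2/4-E$ and $s_0=p^2+2h$, so that $s=s_0+t$. Since $4B^2\le4h^2+4\lambda_x^2t$,

$$
\Big(s-\frac{4B^2}{s}\Big)-\Big(s_0-\frac{4h^2}{s_0}\Big)\ge\frac ts\Big(s+\frac{4h^2}{s_0}-4\lambda_x^2\Big)\ge\frac{4t}{s}(h-\lambda_x^2)\ge0.
$$

Equation (5) gives $\Delta\ge s-4b^2/(s-4B^2/s)$, with equality at $\mathbf P=\mathbf 0$. Hence

$$
\Delta(\mathbf p;\mathbf P,E)\ge\Delta(\mathbf p;\mathbf 0,0)+t. \tag{15}
$$

The function $1/y-1/(y+t)$ decreases with $y$, and $\Delta(\mathbf p;\mathbf 0,0)\le s_0$. Integrating over $\mathbf p$ yields

$$
d(\mathbf P,E)\ge\pi\delta+\pi\ln\Big(1+\frac{P^2/4-E}{2h}\Big),\qquad \delta\equiv\ln\frac{\epsilon_c(\mathbf 0)}{\epsilon_s}. \tag{16}
$$

For $\delta\ge0$, no dimer has negative energy at any momentum. Any three-particle state of negative energy then lies below all breakup channels.

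## 4 Trimers formed at the critical boundary

### 4.1 Number of trimers

Define the anisotropy

$$
\eta=\frac{m_x-m_y}{m_x+m_y-2}=\frac{h(\lambda_x^2-\lambda_y^2)}{h(\lambda_x^2+\lambda_y^2)-2\lambda_x^2\lambda_y^2}\in[0,1]. \tag{17}
$$

**Result 2.** *Let $h>\lambda_x^2$. There are constants $c,\tau_0>0$, depending only on $h,\lambda_x,\lambda_y$, such that*

$$
\left|\,\mathcal N(z)-\frac{2\sqrt2\,\eta}{3\pi}\ln\ln\frac{1}{|z|+\delta}\,\right|\le c \tag{18}
$$

*for all $z<0$ and $\delta\ge0$ with $|z|+\delta<\tau_0$.*

This has three consequences.

1. At the boundary ($\delta=0$), every anisotropic coupling $\lambda_y<\lambda_x$ gives infinitely many trimers, with energies obeying
$$
\ln\ln\frac1{|E_n|}=\frac{3\pi n}{2\sqrt2\,\eta}+O(1). \tag{19}
$$
For 1D-type coupling, $\eta=1$ at every $h>\lambda_x^2$.
2. For 2D-type coupling, $\eta=0$. The number of trimers at the boundary is finite, although the dimer sits exactly at a *p*-wave resonance.
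3. For small $\delta>0$ there are $\frac{2\sqrt2\eta}{3\pi}\ln\ln(1/\delta)+O(1)$ trimers, although no pair is bound below the two-atom threshold. Such Borromean states are known for spinless 2D fermions [19].

The rest of this section proves Eq. (18).

### 4.2 Low-energy form of the three-particle problem

We rescale all momenta, $k_j\to\sqrt{m_j}\,k_j$, with Jacobian $J=\sqrt{m_xm_y}$. In the new variables $\epsilon_-=k^2/2+O(k^4)$. With $\theta$ the polar angle of $\mathbf k$ and $C_{\mathbf 0}$ from Eq. (13),

$$
\frac{J\,|\beta(\mathbf k)|^2}{2h^2k^2}=\frac{C_{\mathbf 0}}{\pi}\,(1+\eta\cos2\theta). \tag{20}
$$

We divide $\Phi_z$ by $JC_{\mathbf 0}$. This replaces $D$ by $D/C_{\mathbf 0}$ and $K$ by $JK/C_{\mathbf 0}$, and we keep the same symbols. We also set

$$
\tilde\delta=\pi\delta/C_{\mathbf 0},\qquad \omega(q)=\tfrac34q^2+|z|.
$$

Call $(\alpha,\mathbf q)$ *inner* if $\alpha=-$ and $q<\rho$, and *outer* otherwise. Appendix C shows that for inner arguments

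$$
D_-(\mathbf q)=\tilde\delta+\omega\ln(1/\omega)+O(\omega), \tag{21}
$$

$$
K_{--}(\mathbf q,\mathbf q')=\frac\eta\pi\cos2\theta_>+j(\mathbf q)+\overline{j(\mathbf q')}+O\Big(\sqrt{\omega_</\omega_>}\Big). \tag{22}
$$

The subscripts $>$ and $<$ refer to the longer and the shorter of $\mathbf q,\mathbf q'$, and $j$ is a bounded function. The remainders are uniform in $\delta$ and in small $\rho$ and $|z|$.

For outer $(\alpha,\mathbf q)$, with constants that depend on $\rho$ but not on $z$ or $\delta$,

$$
\begin{gathered}
D_\alpha(\mathbf q)\ge w(q)\equiv c\ln(2+q^2),\qquad |K_{\alpha\alpha'}(\mathbf q,\mathbf q')|\le\frac{c}{1+q^2+q'^2},\\
|K_{\alpha-}(\mathbf q,\mathbf q')-K_{\alpha-}(\mathbf q,\mathbf 0)|\le\frac{c\,q'}{1+q^2}\quad(q'<\rho).
\end{gathered} \tag{23}
$$

### 4.3 An exactly solvable comparison problem

For a constant $L$, let $U_L=\tilde\delta+\omega[\ln(1/\omega)+L]$, and suppose that $\ln(1/\omega)+L\ge1$ on the inner disc. On this disc, consider the form

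$$
\mathcal M_L[\xi]=\int d^2q\,U_L|\xi|^2+\frac\eta\pi\iint d^2q\,d^2q'\,\cos2\theta_>\,\overline{\xi(\mathbf q)}\,\xi(\mathbf q'). \tag{24}
$$

We introduce $y(q)=\int_0^q q'dq'/U_L(q')\in[0,Y]$, a version of the double-logarithmic variable of Refs. [10,12]. Put

$$
F=U_L\xi,\qquad F_0=\int\frac{d\theta}{\sqrt{2\pi}}\,F,\qquad F_2=\int\frac{d\theta}{\sqrt\pi}\,F\cos2\theta.
$$

Then

$$
\mathcal M_L=\int dy\,d\theta\,|F|^2+2\sqrt2\,\eta\,\mathrm{Re}\int_0^Ydy\,\overline{F_2(y)}\int_0^ydy'\,F_0(y').
$$

The integration operator on $[0,Y]$ has singular values $Y/[\pi(n-\tfrac12)]$, $n\ge1$. The eigenvalues of this form that differ from one are thus $1\pm\sqrt2\,\eta Y/[\pi(n-\tfrac12)]$, and

$$
\Big|\,n_-(\mathcal M_L)-\frac{\sqrt2\,\eta}{\pi}Y\Big|\le\frac12. \tag{25}
$$

It remains to evaluate $Y=\frac23\int_{|z|}^{\omega(\rho)}d\omega/U_L$. Let $\tau=|z|+\tilde\delta<3\rho^2/4$. The range $\omega<\tau$ has length $\tilde\delta$, and $U_L\ge\tilde\delta$, so it contributes at most $2/3$. For $\omega>\tau$ we have $\tilde\delta\le\omega$, so $U_L/\omega$ lies between $\ln(1/\omega)+L$ and $\ln(1/\omega)+L+1$. For every fixed $L$ and $\rho$, therefore,

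$$
Y=\frac23\ln\ln\frac{1}{|z|+\delta}+O(1). \tag{26}
$$

Equations (25) and (26) give the count in Eq. (18) for $\mathcal M_L$.

### 4.4 Return to the full problem

Write $\xi=\xi_{\rm in}+\xi_{\rm out}$ and impose the single linear condition $\int d^2q\,\xi_{\rm in}=0$. This lowers $n_-$ by at most one. It also removes both $j$ terms of Eq. (22) from the form.

To bound the remainder of Eq. (22), we use $2|\xi\xi'|\le|\xi|^2\omega/\omega'+|\xi'|^2\omega'/\omega$, where primes denote values at $\mathbf q'$. Since $\int_0^\infty\sqrt{\omega_</\omega_>}\,d\omega'/\omega'=4$,

$$
\iint d^2q\,d^2q'\sqrt{\frac{\omega_<}{\omega_>}}\,|\xi\xi'|\le\frac{16\pi}{3}\int d^2q\,\omega|\xi|^2.
$$

Together with Eq. (21), this gives a constant $L>0$, independent of $\rho$, such that under the linear condition

$$
\mathcal M_{-L}[\xi_{\rm in}]\le\Phi_z[\xi_{\rm in}]\le\mathcal M_L[\xi_{\rm in}]. \tag{27}
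$$

We now fix $\rho$ and $\tau_0$ so small that $\ln(1/\omega)\ge L+2$ on the inner disc and $\tau<3\rho^2/4$.

**Lower bound.** Taking $\xi_{\rm out}=0$ gives $\mathcal N(z)\ge n_-(\mathcal M_L)-1$.

**Upper bound.** The linear condition allows us to subtract $K_{\alpha-}(\mathbf q,\mathbf 0)$ from the kernel that couples inner to outer arguments. The cross term becomes $2\,\mathrm{Re}\langle\xi_{\rm out}|T\sqrt\omega\,\xi_{\rm in}\rangle$, where

$$
T(\mathbf q,\mathbf q')=\frac{K_{\alpha-}(\mathbf q,\mathbf q')-K_{\alpha-}(\mathbf q,\mathbf 0)}{\sqrt{\omega(q')}}.
$$

By Eq. (23), $|T|\le c/(1+q^2)$, so the Hilbert-Schmidt norm of $T$ is bounded uniformly in $z$. The Cauchy-Schwarz inequality gives

$$
\Phi_z[\xi]\ge\mathcal M_{-L-1}[\xi_{\rm in}]+\langle\xi_{\rm out}|w+K-TT^\dagger|\xi_{\rm out}\rangle. \tag{28}
$$

The operator $K$ is bounded uniformly in $z$ (Appendix B), and $w\to\infty$ at large momentum. We can therefore fix $R$ such that the part of $w^{-1/2}Kw^{-1/2}$ with $\max(q,q')>R$ has norm at most $1/2$. By Eq. (23), the remaining part has uniformly bounded Hilbert-Schmidt norm.

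Consequently the outer operator satisfies $w^{-1/2}(w+K-TT^\dagger)w^{-1/2}\ge\frac12+X$, with $\|X\|_{\rm HS}\le c$. It has at most $4\|X\|_{\rm HS}^2$ negative directions. Thus $\mathcal N(z)\le n_-(\mathcal M_{-L-1})+c$.

Both bounds, combined with Eqs. (25) and (26), prove Result 2.

The proof also explains the role of $\eta$. The isotropic part of the exchange kernel can change the number of states only by a bounded amount. The tower arises from the coupling between *s*- and *d*-wave motion of the third particle relative to the pair, and for a single chiral resonance this coupling is absent.

As a check, two degenerate resonant channels would have the kernel $(2/\pi)\hat q_i\hat q_j$, evaluated at the longer momentum. This gives two towers, each with a coupling $\sqrt2$ times that for $\eta=1$. The resulting coefficient is $8/(3\pi)$, in agreement with Refs. [10,12].

## 5 Experimental detection

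For Raman coupling with Rabi energy $\Omega=2h$, recoil energy $E_R=\lambda_x^2/2$ and zero detuning, the condition $h>\lambda_x^2$ is the single-minimum regime $\Omega>4E_R$ [1]. Equation (14) with $\lambda_y=0$ locates the resonance.

The spin- and momentum-resolved imaging proposed in Ref. [7] could test Eq. (12). It would also measure $\eta$. For $\epsilon_b\ll p^2\ll1$, the dimer momentum distribution is proportional to $|\beta(\mathbf p)|^2/\epsilon_-(\mathbf p)^2$. In rescaled momenta this is $(1+\eta\cos2\theta)/p^2$, so a two-body observable fixes the three-body exponent.

The tower itself is very sparse. Even for $\eta=1$, $\ln(1/|E_n|)$ grows on average by the factor $e^{3\pi/(2\sqrt2)}\approx28$ per level. Only the lowest trimers could be resolved, and Result 2 does not determine their energies.

## 6 Conclusions and outlook

We have shown that the dimer dissociates as a pure polarized triplet whenever the effective spin splitting exceeds $m\lambda_x^2$. At zero momentum, its dissociation boundary is a single-channel *p*-wave resonance. The number of trimers there obeys Eq. (18), so the anisotropy of the spin-orbit coupling switches the super Efimov effect on and sets its exponent.

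These results hold for the strictly two-dimensional zero-range model. We have not treated the regime of degenerate band minima or trimers on the bound-dimer side $\delta<0$. The constant term in Eq. (19) and the exact number of trimers for Rashba coupling also remain open.

## Appendix A: Norm of the polarized triplet component

Write $b_\perp^2=\mu(\theta)p^2$, where $0\le\mu\le\lambda_x^2<B$. By Eq. (5),

$$
|\psi_{1,-1}|^2=\frac{2\mu p^2}{(p^2+\epsilon_b)^2\Delta^2}.
$$

The region $p>1$ contributes $O(1)$ by Eq. (11). For $p<1$, $\Delta$ is bounded below and

$$
\Delta=2(B-\mu)+O\Big(p^2+\epsilon_b+\frac{\epsilon_b}{p^2+\epsilon_b}\Big).
$$

The remainder, multiplied by $p^2/(p^2+\epsilon_b)^2$, has a bounded integral. Since $\int_0^1p^3dp/(p^2+\epsilon_b)^2=\frac12\ln(1/\epsilon_b)+O(1)$,

$$
\|\psi_{1,-1}\|^2=\ln\frac1{\epsilon_b}\int_0^{2\pi}\frac{\mu\,d\theta}{4(B-\mu)^2}+O(1).
$$

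Let $I(B)=\int d\theta/(B-\mu)=2\pi/\sqrt{(B-\mu_1)(B-\mu_2)}$, regarded as a function of $B$ at fixed $\mu$. The angular integral above equals $-(BI'+I)/4=C_{\mathbf P}$.

## Appendix B: The three-particle Hamiltonian

We use the measure $d^2k_1\,d^2k_3$ and write $R_z=(H_0-z)^{-1}$. The form $\Phi_z$ is the inverse bare coupling $\int d^2p/(p^2+\epsilon_s)$ times $\|\xi\|^2$, minus $\langle\Psi_3|R_z|\Psi_1+\Psi_2+\Psi_3\rangle$.

The $\Psi_3$ term combines with the inverse coupling to give $D$, by Eq. (6). The other two terms are equal by exchange symmetry. In the band basis,

$$
\Psi_3=f_{\alpha_1\alpha_2}(\mathbf k_1,\mathbf k_2)\,\xi_{\alpha_3}(\mathbf k_3),\qquad
\Psi_1=f_{\alpha_2\alpha_3}(\mathbf k_2,\mathbf k_3)\,\xi_{\alpha_1}(\mathbf k_1).
$$

The antisymmetry in Eq. (3) then yields $K$ in Eq. (10).

Four facts show that Eq. (8) defines a self-adjoint operator.

1. **Boundedness.** We have $H_0\ge c\sum_ik_i^2$ and $|f|\le1$. Hence $\mathcal G_z$ is bounded and $|K|\le c/(q^2+q'^2)$. The Schur test with weight $1/q$ shows that $K$ is bounded uniformly in $z<0$.

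2. **Uniqueness of the decomposition.** For $\xi\ne0$, the diagonal terms of $\langle\mathcal G_z\xi|H_0-z|\mathcal G_z\xi\rangle$ diverge logarithmically, while the exchange terms are bounded. So $\mathcal G_z\xi$ never has finite kinetic energy.

3. **Independence of $z$.** The resolvent identity gives
$$
\mathcal G_z-\mathcal G_{z'}=(z-z')R_{z'}\mathcal G_z,\qquad \Phi_{z'}-\Phi_z=(z-z')\mathcal G_z^\dagger\mathcal G_{z'}.
$$
Substitute $\phi'=\phi+(\mathcal G_z-\mathcal G_{z'})\xi$ into Eq. (8) at $z'$. Its right-hand side then exceeds the one at $z$ by exactly $(z-z')\|\phi+\mathcal G_z\xi\|^2$, as required.

4. **Closedness.** By Eq. (16), $\Phi_z\ge D/2\ge1$ for large $|z|$. The form is therefore bounded below and closed on the states with $\phi$ of finite kinetic energy and $\int D|\xi|^2<\infty$.

## Appendix C: Low-energy estimates

All momenta in this appendix are rescaled as in Section 4.2.

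**Equation (21).** Let $E\le0$ and let $t=P^2/4-E$ be small. We have

$$
d(\mathbf P,E)-\pi\delta=J\int d^2p\,[g(\mathbf p;\mathbf 0,0)-g(\mathbf p;\mathbf P,E)],
$$

where

$$
g=\frac1\Delta=\sum_{\alpha\alpha'}\frac{|f_{\alpha\alpha'}(\mathbf k_+,\mathbf k_-)|^2}{\epsilon_\alpha(\mathbf k_+)+\epsilon_{\alpha'}(\mathbf k_-)-E},\qquad \mathbf k_\pm=\frac{\mathbf P}{2}\pm\mathbf p.
$$

Exchange and inversion symmetry make both $g$ and its $(-,-)$ term even in $\mathbf P$.

For $p>1$, the derivatives $\partial_Eg$ and $\partial_{\mathbf P}^2g$ are $O(p^{-4})$, because each contains at least two resolvent factors. For $p<1$, the terms involving the upper band are smooth. These parts therefore contribute $O(t)$.

Write the remaining term as $n(\mathbf p,\mathbf P)/[e(\mathbf p,\mathbf P)-E]$. The amplitude $f_{--}$ vanishes at $\mathbf p=\mathbf 0$ for all $\mathbf P$. Evenness and Eq. (3) thus give

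$$
\begin{aligned}
n(\mathbf p,\mathbf P)&=n(\mathbf p,\mathbf 0)+O(p^2P^2), & n(\mathbf p,\mathbf 0)&=\frac{|\beta(\mathbf p)|^2}{2h^2}+O(p^4),\\
e(\mathbf p,\mathbf P)&=e(\mathbf p,\mathbf 0)+\frac{P^2}{4}+O\big(P^2(p^2+P^2)\big), & e(\mathbf p,\mathbf 0)&=p^2+O(p^4).
\end{aligned}
$$

Using also $e-E\ge c(p^2+t)$, we find, uniformly for $p<1$,

$$
\frac{n(\mathbf p,\mathbf 0)}{e(\mathbf p,\mathbf 0)}-\frac{n(\mathbf p,\mathbf P)}{e(\mathbf p,\mathbf P)-E}=\frac{|\beta(\mathbf p)|^2}{2h^2p^2}\,\frac{t}{p^2+t}+O(t).
$$

Integration with Eq. (20) yields $d=\pi\delta+C_{\mathbf 0}\,t\ln(1/t)+O(t)$. For $\mathbf P=-\mathbf q$ and $E=z-\epsilon_-(\mathbf q)$ we have $t=\omega+O(q^4)$. This proves Eq. (21).

**Equation (22).** Let $q'\le q<\rho$, and consider first the term $\alpha''=-$ of Eq. (10). Its numerator is $O(q^2)$, and its denominator is at least $c\,\omega(q)$. Both have $\mathbf q'$-gradients of order $q$. The gradient of the quotient is therefore $O(\omega^{-1/2})$.

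Setting $\mathbf q'=\mathbf 0$ thus causes an error $O(q'/\sqrt\omega)$. Setting $z=0$ afterwards causes an error $O(|z|/\omega)$. Both are $O(\sqrt{\omega'/\omega})$. By Eqs. (3) and (20), what remains is

$$
\frac{J}{C_{\mathbf 0}}\,\frac{2f_{--}(\mathbf q,-\mathbf q)\,\overline{f_{--}(\mathbf 0,-\mathbf q)}}{2\epsilon_-(\mathbf q)}=\frac{1+\eta\cos2\theta}{\pi}+O(q^2).
$$

The term $\alpha''=+$ is smooth in $(\mathbf q,\mathbf q',z)$ and real at the origin. Altogether,

$$
K_{--}=\frac\eta\pi\cos2\theta+j_0+j_1(\mathbf q)+O\big(\sqrt{\omega'/\omega}\big),
$$

with a real constant $j_0$ and $j_1(\mathbf q)=O(q)$. We may add $\overline{j_1(\mathbf q')}$, since it is $O(q')$ and fits within the remainder. Hermiticity extends the formula to $q'>q$. This proves Eq. (22) with $j=j_0/2+j_1$.

**Equation (23).** For outer arguments, $\epsilon_\alpha(\mathbf q)\ge c(1+q^2)$. The bound on $D$ follows from Eq. (16). Every denominator in Eq. (10) is at least $c(1+q^2+q'^2)$, which gives the bound on $K$. For $q'<\rho$, the $\mathbf q'$-gradients of the numerators are bounded and those of the denominators are $O(1+q)$. Hence $\nabla_{\mathbf q'}K=O\big((1+q^2)^{-1}\big)$, which gives the last bound.
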